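# A one-colouring proof of the local approximation scheme for maximum matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansour and Vardi proved that, in a graph of bounded degree, one can answer queries about a maximal, $(1-\varepsilon)$-approximate maximum matching in polylogarithmic time and space. We give a short, self-contained, deterministic proof. The vertices are coloured once and then take turns flipping short augmenting paths. A double count shows that $O(1/\varepsilon^2)$ turns per vertex suffice. The proof uses no probability, no Hopcroft–Karp phases, no conflict graphs and no independent-set subroutine.

## 1. Statement and background

Let $G$ be a simple graph on $\{0,\dots,n-1\}$, with $n\ge2$ and maximum degree at most $d$. Let $\nu$ be the size of a maximum matching. A *probe* returns the neighbours of a vertex.

A *local computation algorithm* (LCA) [19] for matching answers queries "is the edge $e$ in $M$?", and all its answers must agree with one matching $M$. It is a $(t,s,\delta)$-LCA if it uses space $s$ and, with probability at least $1-\delta$, answers any query in time $t$. We count time in operations on $O(\log n)$-bit words and space in bits. As in [14], $d$ and $\varepsilon$ are fixed, and constants may depend on both.

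The main theorem of Mansour and Vardi [14] gives an $(O(\log^4 n),O(\log^3 n),1/n)$-LCA for a maximal matching of size at least $(1-\varepsilon)\nu$. We prove the following stronger form.

**Theorem.** *For every $d$ and every $\varepsilon>0$, there is a deterministic LCA for a maximal matching of size at least $(1-\varepsilon)\nu$. It stores nothing between queries. Every query takes $O(\log^* n)$ probes, and $O(\log n\,(\log^* n)^2)$ time and space.*

### Previous proofs

The proof in [14], like the earlier estimator of Nguyen and Onak [16], simulates the phases of Hopcroft and Karp [11]. Each phase finds a maximal independent set in the conflict graph of the current shortest augmenting paths. The simulation uses pseudorandom orders and exponential tail bounds for query trees. Reingold and Vardi [18] simplified this probabilistic machinery.

The simplest earlier proof of the full theorem that I know is due to Even, Medina and Ron [6]. It is deterministic and uses $(\log^* n)^{O(1/\varepsilon)}$ probes. It keeps the phases, the conflict graphs and the independent sets, and replaces each random order by an acyclic orientation obtained from a colouring.

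Other work obtains better dependence on $d$ without guaranteeing maximality: see [13], and [2] for bipartite graphs. Farhadi, Hajiaghayi and Mahdavi [7, Lemma 3.3] give a short analysis of a randomized constant-radius rule for near-optimal matching. That rule uses independent random bits at every vertex, and it does not guarantee maximality either.

### What is new

The contribution is the proof. The earlier proofs eliminate *all* short augmenting paths. To do so they process paths in order of length, and they break symmetry anew in a graph that depends on the current matching. We let new short augmenting paths appear, and observe that some sweep through the vertices makes few flips. The matching is then already nearly maximum. This works for any order of turns, so one schedule, fixed in advance, is enough.

| | Mansour–Vardi [14] | Even–Medina–Ron [6] | Here |
|---|---|---|---|
| Hopcroft–Karp phase lemma | needed | needed | not needed |
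| Conflict graph and maximal independent set | every phase | every phase | none |
| Symmetry breaking | random order in every phase | colouring and orientation in every phase | one colouring |
| Cost analysis | iterated tail bounds | reachability bound and nested oracles | recursion of constant size |

The individual ideas have precedents:

- The colouring is that of Cole and Vishkin [3] and Goldberg, Plotkin and Shannon [9]. Such colourings were brought to LCAs in [6].
- Cycling through colour classes and augmenting locally is due to Elek and Lippner [5], who run the process forever on Borel graphs. Elek [4, Proposition 7.3] shows through graph limits that boundedly many repetitions of such a process suffice on finite graphs. Lemma 2 replaces that limit argument by a count, with an explicit number of sweeps independent of $d$.
- The count uses the symmetric difference of two matchings [1, 11], in the spirit of the progress arguments in [7, 12, 15].
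- Simulating a constant number of local steps is the method of Parnas and Ron [17].

The $O(\log^* n)$ probe bound is a by-product of colouring only once, a known device (compare [8] for $(2+\varepsilon)$-approximation). No result from these papers is assumed below.

## 2. The proof

Put $k=\lceil 2/\varepsilon\rceil$. Call a simple path *short* if it has at most $2k$ vertices. Let $B(v)$ be the set of vertices within distance $4k$ of $v$, so that
$$|B(v)|\le D:=(d+1)^{4k}.$$
Isolated vertices play no role, and we ignore them throughout.

### 2.1 Colour once

**Lemma 1.** *There is a colouring $c$ with $C=8^D$ colours such that $c(u)\ne c(v)$ whenever $u\in B(v)\setminus\{v\}$. Each value $c(v)$ can be computed with $O(\log^* n)$ probes, in $O(\log n\,(\log^* n)^2)$ time and space.*

*Proof.* For distinct nonnegative integers $x,y$, let $i\ge0$ be the lowest position at which their binary digits $x_i,y_i$ differ, and put $x*y=2i+x_i$. Then
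$$x\ne y\ \text{ and }\ y\ne z\quad\Longrightarrow\quad x*y\ne y*z. \tag{1}$$
Indeed, equality would mean that both pairs use the same position $i$ and that $x_i=y_i$.

Let $f$ be any map on the vertices without a fixed point. Define
$$a_0(v)=v,\qquad a_{s+1}(v)=a_s(v)*a_s(f(v)).$$
By (1) and induction, these labels are well defined, and $a_s(v)\ne a_s(f(v))$ for all $s$ and $v$. Each iteration turns $b$-bit labels into $(\lceil\log_2 b\rceil+1)$-bit labels, which are shorter whenever $b\ge4$. Hence for some $r=O(\log^* n)$, depending only on $n$, all the labels $a_r(v)$ fit in three bits.

For $j=1,\dots,D$, let $f_j(v)$ be the $j$th smallest vertex of $B(v)\setminus\{v\}$, or the largest one if there are fewer than $j$. Let $c_j$ be the labelling $a_r$ obtained from $f=f_j$, and put
$$c(v)=(c_1(v),\dots,c_D(v)).$$
If $u\in B(v)\setminus\{v\}$, then $u=f_j(v)$ for some $j$, so $c_j(u)\ne c_j(v)$.

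To compute $c_j(v)$, list $v,f_j(v),\dots,f_j^r(v)$. This takes $r$ searches of a ball of constant size. Then, $r$ times, replace the list by the $*$-products of its consecutive entries. The one remaining entry is $c_j(v)$. There are $O(r^2)$ products, each requiring $O(\log n)$ time and space. ∎

### 2.2 Take turns

A path is *augmenting* for a matching $M$ if it joins two distinct unmatched vertices and its edges lie alternately outside and inside $M$. To *flip* it is to exchange its matching and non-matching edges. This gives a matching with one more edge, in which every previously matched vertex is still matched. Whether a path is augmenting depends only on the edges incident with its vertices.

Number the colours $0,\dots,C-1$, and put $T=2k^2C$.

> **The process.** Start with $M_0=\varnothing$. At step $t=1,\dots,T$, each vertex $v$ of colour $t \bmod C$ takes a turn. If some short $M_{t-1}$-augmenting path starts at $v$, then $v$ selects the lexicographically first one. Flip all selected paths to obtain $M_t$.

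Distinct vertices of one colour are more than $4k$ apart, so the paths selected in one step are vertex-disjoint. Thus every $M_t$ is a matching, and each flip adds one edge.

Divide the steps into $2k^2$ *sweeps* of $C$ consecutive steps. Every vertex has one turn in each sweep.

**Lemma 2.** *The matching $M_T$ is maximal, and $|M_T|\ge(1-\varepsilon)\nu$.*

*Proof.* Suppose both ends of an edge $uv$ are unmatched in $M_T$. Then they were unmatched throughout, so $uv$ was a short augmenting path at the first turn of $u$. Hence $u$ flipped some path and became matched, a contradiction. So $M_T$ is maximal.

There are $|M_T|\le\nu$ flips in total, so some sweep makes $g\le\nu/(2k^2)$ flips. Let $M$ be the matching at the start of that sweep, and let $M^*$ be a maximum matching.

The components of $M\triangle M^*$ are alternating paths and even cycles. A component with more $M^*$-edges than $M$-edges has exactly one more, and is an $M$-augmenting path. So at least $\nu-|M|$ components are $M$-augmenting paths. These paths are vertex-disjoint. We count them in two groups.

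*At most $\nu/k$ are not short.* Such a path has more than $2k$ vertices, and so contains more than $k$ of the $\nu$ edges of $M^*$.

*At most $2kg$ are short.* Each short one, $P$, shares a vertex with a path flipped during the sweep. Otherwise $P$ would still be augmenting at the turn of its endpoint $v$. Then $v$ would flip a path, and that path meets $P$ at $v$. Each of the $g$ flipped paths has at most $2k$ vertices, so it meets at most $2k$ of the disjoint paths $P$.

Therefore
$$\nu-|M_T|\ \le\ \nu-|M|\ \le\ \frac{\nu}{k}+2kg\ \le\ \frac{2\nu}{k}\ \le\ \varepsilon\nu. \qquad ∎$$

### 2.3 Answer a query

*Proof of the Theorem.* We decide whether an edge $e=uw$ lies in $M_t$ by recursion on $t$. For $t=0$ the answer is no.

Let $t\ge1$. A path through $e$ can be selected only by a vertex $v$ within distance $2k-1$ of $u$. Every short path from such a $v$ stays within distance $4k-2$ of $u$, so every edge incident with it lies inside $B(u)$. The selection of $v$ is therefore determined by $c(v)$, the graph induced on $B(u)$, and the restriction of $M_{t-1}$ to that graph. This gives the following procedure.

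1. Find the graph induced on $B(u)$, and compute the colours of its at most $D$ vertices by Lemma 1.
2. For each of its at most $dD$ edges, including $e$, decide recursively whether it lies in $M_{t-1}$.
3. By exhaustive search in this graph of constant size, decide whether $e$ is flipped at step $t$, and hence whether $e\in M_t$.

To answer a query, run the procedure with $t=T$. The recursion has depth $T$ and branching at most $dD$, and neither depends on $n$. A query therefore costs a constant number of colour evaluations and a constant number of further probes and word operations. Lemma 1 gives the claimed bounds.

All answers describe the single matching $M_T$, which depends only on $G$, $d$ and $\varepsilon$. By Lemma 2, it is maximal and has at least $(1-\varepsilon)\nu$ edges. ∎

## 3. Remarks

**Dependence on $n$.** Göös, Hirvonen, Levi, Medina and Suomela [10] show that deterministic stateless LCAs for maximal matching in bounded-degree graphs need $\Omega(\log^* n)$ probes. The probe bound in the Theorem is therefore optimal for such algorithms.

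**Dependence on $d$ and $\varepsilon$.** The hidden constant is $(dD)^{O(k^2 8^D)}$. The theorem of [14] leaves this dependence unspecified. Ours is worse than that of [6] or [13], and we have not tried to reduce it.
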